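\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}

\title{A short proof of linear time mixing for oriented kinetically constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chleboun recently showed that an oriented kinetically constrained model on a box of side $n$ mixes in time of order $n$, with pre-cutoff, provided its spectral gap is uniformly positive.
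We give a shorter and more elementary proof of the full theorem.
We couple the process to a stationary copy and consider the probability of a disagreement below a given site, conditioned on the current state of that copy.
The $L^2$ norms of these functions obey a one-step linear inequality, and the upper bound follows from a single induction.
No killed process, hitting time estimate or path counting is needed.
\end{abstract}

\maketitle

\section{Introduction}

A kinetically constrained model (KCM) is a system of $0$-$1$ spins in which each spin is resampled at rate one, but only while a prescribed pattern of zeros is present nearby.
These processes originate in the physics of glasses, and \cite{HTbook} surveys their mathematical theory.
Their equilibrium is a product measure, yet the approach to it is hard to control because the dynamics is not monotone.
A KCM is \emph{oriented} if each constraint involves only sites that are strictly lower in some fixed direction, as in the East and North-East models.

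On a box of side $n$ with zeros outside, the mixing time is expected to be of order $n$ whenever the spectral gap is uniformly positive.
This is known for the East model \cite{CFM15,GLM15}, and for every KCM when the density of zeros is close to one \cite{HflT}.
For a class of oriented models, Chleboun and Martinelli \cite{CM13} obtained the bound $O(n\log n)$.
Chleboun \cite{Ch26} then proved the linear bound for all oriented models with a uniform gap.
Building on his estimates, Lin and Smith \cite{LS26} have since proved cutoff and a shape theorem for the North-East model.

In this note we reprove Chleboun's theorem, stated below as Theorem \ref{th:main}.
The argument in \cite{Ch26} first uses hitting time estimates to bound the spectrum of a killed process, and deduces a bound on the joint failure of updates in many time intervals.
It then constructs an auxiliary growth process of coupled sites, extracts a space-time witness path from each failure to couple, and sums over these paths, with a time step long enough to compensate for their number.

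Our strategy is to find a measure of disagreement for which it suffices to study one unit of time.
Run the process alongside a stationary copy, and consider the event that at time $k$ the two differ at $x$ or at a site that can influence $x$.
The probability of this event is awkward to iterate, since on this event the stationary copy might be in a badly blocked state.
We therefore keep the \emph{conditional} probability $w_x^k$ of the event, as a function of the state of the stationary copy at time $k$.
Its $L^2$ norm satisfies
\[
 \|w_x^{k+1}\|\le(1-2\alpha)\|w_x^k\|+\sum_{y}\|w_y^k\|,
\]
where $\alpha>0$ does not depend on $n$ and $y$ ranges over the sites in the constraint at $x$.
These sites are all lower than $x$, so a weight exponential in the height absorbs the sum.
The factor $1-2\alpha$ comes directly from the decay of variance for the original chain and the Cauchy--Schwarz inequality.

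Several ideas are borrowed.
From \cite{Ch26} we keep the coupling to a stationary copy, the use of an $L^2$ contraction, and the observation that a disagreement survives only if there is another one below it or the stationary copy is not updated.
Lemma \ref{lem:contraction} is a form of the standard estimate for an expander walk confined to a set, which goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}; see \cite[Section 3]{HLW}.
Linear inequalities between single-site quantities are a classical tool for particle systems \cite[Chapter I]{Liggett}, and our lower bound is the usual finite speed of propagation argument.
The contribution here is the recursion for $\|w_x^k\|$, which takes the place of the multi-interval estimate, the growth process and the witness paths.

\section{Models and main results}

\subsection{Notation and preliminaries}

Set $\Lambda_n=\{1,\dots,n\}^d$ and $\Omega_n=\{0,1\}^{\Lambda_n}$.
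We impose facilitating boundary conditions: every configuration is extended by $0$ outside $\Lambda_n$.
Fix $q\in(0,1)$, put $p=1-q$, and let $\pi_n$ be the product Bernoulli($p$) measure on $\Omega_n$.
For $f:\Omega_n\to\bbR$, we write $\|f\|$ for the norm in $L^2(\pi_n)$ and $\Var(f)$ for the variance under $\pi_n$.

An \emph{update family} is a collection $\cU=\{U_1,\dots,U_m\}$, $m\ge1$, where each $U_i\subset\bbZ^d\setminus\{0\}$ is finite and non-empty.
Put
\[
 \cN=\bigcup_{U\in\cU}U,\qquad N=|\cN|,\qquad \cN_x=(x+\cN)\cap\Lambda_n .
\]
The family is \emph{oriented} if some $v\in\bbR^d$ satisfies $\ip{u}{v}<0$ for all $u\in\cN$.

\subsection{The KCM dynamics}

Let $c_x(\eta)=1$ if $\eta$ vanishes on $x+U$ for some $U\in\cU$, and $c_x(\eta)=0$ otherwise.
Thus $c_x$ depends only on the spins in $\cN_x$.
Each $x\in\Lambda_n$ carries a rate one Poisson clock, and each ring carries a Bernoulli($p$) coin, all independently.
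A ring at $x$ at time $t$ is \emph{legal} if $c_x(\eta(t^-))=1$.
At a legal ring the spin at $x$ takes the value of the coin, and other rings have no effect.
This defines a right-continuous Markov chain $(\eta(t))_{t\ge0}$, the $\cU$-KCM, with generator
\[
 \cL_nf=\sum_{x\in\Lambda_n}c_x\,\bigl(\pi_x(f)-f\bigr),
\]
where $\pi_x$ averages the spin at $x$ with respect to Bernoulli($p$).
The chain is reversible for $\pi_n$.
If $\cU$ is oriented it is also irreducible, since the spins can be set to $0$ in increasing order of $\ip{x}{v}$.

\begin{definition}[Spectral gap]
Let $\lambda^{(n)}$ be the least non-zero eigenvalue of $-\cL_n$, and let $\lambda=\inf_n\lambda^{(n)}$.
\end{definition}

Expanding in eigenfunctions gives
\begin{equation}\label{eq:gap}
 \Var(e^{t\cL_n}f)\le e^{-2\lambda t}\Var(f)\qquad\text{for all $f$ and all $t\ge0$.}
\end{equation}

\begin{definition}[Mixing time]
With $\bbP_\eta$ the law of the chain started from $\eta$, put
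\[
 d_n(t)=\max_{\eta\in\Omega_n}\ \max_{A\subseteq\Omega_n}\bigl|\bbP_\eta(\eta(t)\in A)-\pi_n(A)\bigr|,
 \qquad
 \tmix(\varepsilon)=\inf\{t\ge0: d_n(t)\le\varepsilon\}.
\]
\end{definition}

\subsection{Main results}

\begin{theorem}[{Chleboun \cite[Theorem 2.4]{Ch26}}]\label{th:main}
Suppose that $\cU$ is oriented and $\lambda>0$.
There is $C=C(q,d,\cU)\ge1$ such that, for each $\varepsilon\in(0,1)$ and all $n$ large enough in terms of $\varepsilon$,
\[
 C^{-1}n\le\tmix(\varepsilon)\le Cn .
\]
Since $C$ does not depend on $\varepsilon$, the chains have pre-cutoff.
\end{theorem}

\begin{remark}
Let $q_c(\cU)$ be the infimum of those $q$ for which the stationary $\cU$-KCM on $\bbZ^d$ almost surely updates the origin.
For oriented $\cU$ it is known that $\lambda>0$ whenever $q>q_c(\cU)$.
Indeed, $\lambda$ equals the infinite volume gap \cite[Proposition 3.11]{HTbook}, which is positive for such $q$ by \cite[Corollary 1.8]{Har22}; see also \cite[Section 7.1]{HTbook}.
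As in \cite{Ch26}, these quoted facts serve only to identify a range of $q$ in which the hypothesis holds.
\end{remark}

\section{Proof of Theorem \ref{th:main}}

\subsection{Oriented KCM}

Since $\cN$ is finite, we may scale $v$ so that $\ip{u}{v}\le-1$ for all $u\in\cN$.
The \emph{height} $h(x)=\ip{x}{v}-\min_{z\in\Lambda_n}\ip{z}{v}$ of $x\in\Lambda_n$ then satisfies
\begin{equation}\label{eq:height}
 0\le h(x)\le\|v\|_1n,\qquad h(y)\le h(x)-1\quad\text{for }y\in\cN_x .
\end{equation}
The \emph{cone} of $x$ is defined, in order of increasing height, by
\[
 V_x=\{x\}\cup\bigcup_{y\in\cN_x}V_y .
\]
The constraint at any site of $V_x$ depends only on spins in $V_x$.
Hence two copies of the chain that use the same clocks and coins, and agree on $V_x$ at some time, agree on $V_x$ at all later times.

\subsection{A one-step contraction}

Let $P=e^{\cL_n}$ be the transition matrix for one unit of time.
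Keeping only those entries for which the initial and final spins at $x$ are equal, define
\[
 P_xf(\omega)=\sum_{\xi:\ \xi_x=\omega_x}P(\omega,\xi)f(\xi).
\]
Set $\alpha=\frac14(p\wedge q)(1-e^{-2\lambda})\in(0,\frac18)$.

\begin{lemma}\label{lem:contraction}
For all $f:\Omega_n\to\bbR$ and $x\in\Lambda_n$, we have $\|Pf\|\le\|f\|$ and $\|P_xf\|\le(1-2\alpha)\|f\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap},
\begin{equation}\label{eq:P}
 \|Pf\|^2=\pi_n(f)^2+\Var(Pf)\le\|f\|^2-(1-e^{-2\lambda})\Var(f),
\end{equation}
which gives the first claim.
For $i\in\{0,1\}$ let $f_i(\omega)=f(\omega)\mathbf 1_{\{\omega_x=i\}}$.
Cauchy--Schwarz gives $\pi_n(f_i)^2\le(p\vee q)\|f_i\|^2$, that is, $\Var(f_i)\ge(p\wedge q)\|f_i\|^2$.
Since $P_xf=Pf_i$ on $\{\omega_x=i\}$, applying \eqref{eq:P} to $f_0$ and $f_1$ yields
\[
 \|P_xf\|^2\le\|Pf_0\|^2+\|Pf_1\|^2\le(1-4\alpha)\bigl(\|f_0\|^2+\|f_1\|^2\bigr)\le(1-2\alpha)^2\|f\|^2 .\qedhere
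\]
\end{proof}

\subsection{A recursion for disagreements}

Start $\eta(t)$ from an arbitrary fixed configuration.
Let $\sigma(t)$ use the same clocks and coins, with $\sigma(0)\sim\pi_n$ independent of them, so that $\sigma(t)\sim\pi_n$ for every $t$.
For $x\in\Lambda_n$ and integers $k\ge0$, define
\[
 D_x^k=\{\eta_z(k)\ne\sigma_z(k)\text{ for some }z\in V_x\},
 \qquad
 w_x^k(\omega)=\bbP\bigl(D_x^k\bigm|\sigma(k)=\omega\bigr).
\]

\begin{lemma}\label{lem:recursion}
For all $x\in\Lambda_n$ and $k\ge0$,
\[
 \|w_x^{k+1}\|\le(1-2\alpha)\|w_x^k\|+\sum_{y\in\cN_x}\|w_y^k\| .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:inclusion}
 D_x^{k+1}\subseteq\Bigl(D_x^k\cap\{\sigma_x(k)=\sigma_x(k+1)\}\Bigr)\cup\bigcup_{y\in\cN_x}D_y^k .
\end{equation}
Suppose that $D_x^{k+1}$ occurs and that no $D_y^k$ with $y\in\cN_x$ does.
Agreement on a cone is permanent, so $D_x^k$ occurs, and the copies agree on $V_x\setminus\{x\}\supseteq\cN_x$ from time $k$ onwards.
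Therefore $\eta_x(k+1)\ne\sigma_x(k+1)$, while the copies have the same legal rings at $x$ during $(k,k+1]$.
There can be no such ring, since otherwise both spins would equal the coin of the last one.
So $\sigma_x(k)=\sigma_x(k+1)$, which proves \eqref{eq:inclusion}.

For any $y\in\Lambda_n$, the event $D_y^k$ is determined by time $k$.
The Markov property and reversibility thus give
\[
 \bbP\bigl(D_y^k,\ \sigma(k)=\xi\bigm|\sigma(k+1)=\omega\bigr)
 =\frac{w_y^k(\xi)\,\pi_n(\xi)P(\xi,\omega)}{\pi_n(\omega)}
 =P(\omega,\xi)\,w_y^k(\xi).
\]
Take probabilities in \eqref{eq:inclusion} given $\sigma(k+1)=\omega$, and sum over the value $\xi$ of $\sigma(k)$.
We obtain the pointwise bound
\[
 0\le w_x^{k+1}\le P_xw_x^k+\sum_{y\in\cN_x}Pw_y^k .
\]
Now take norms and apply Lemma \ref{lem:contraction}.
\end{proof}

\subsection{Proof of the upper bound}

We show by induction on $k$ that
\begin{equation}\label{eq:decay}
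 \|w_x^k\|\le(N/\alpha)^{h(x)}(1-\alpha)^k\qquad\text{for all }x\in\Lambda_n .
\end{equation}
For $k=0$ the left side is at most $1$ and the right side is at least $1$.
If \eqref{eq:decay} holds for $k$, then Lemma \ref{lem:recursion} and \eqref{eq:height} give
\[
 \|w_x^{k+1}\|\le\Bigl(1-2\alpha+N\cdot\frac{\alpha}{N}\Bigr)(N/\alpha)^{h(x)}(1-\alpha)^k=(N/\alpha)^{h(x)}(1-\alpha)^{k+1}.
\]

If $\eta(t)\ne\sigma(t)$, then $D_x^k$ occurs for $k=\lfloor t\rfloor$ and some $x\in\Lambda_n$.
Moreover $\bbP(D_x^k)=\pi_n(w_x^k)\le\|w_x^k\|$.
As $\eta(0)$ was arbitrary, the coupling inequality and \eqref{eq:decay} give
\[
 d_n(t)\le n^d\,(N/\alpha)^{\|v\|_1n}\,e^{-\alpha\lfloor t\rfloor}\qquad\text{for all }t\ge0 .
\]
Hence $d_n(C_1n)\to0$ exponentially fast for $C_1=1+\alpha^{-1}\|v\|_1\log(N/\alpha)$.
In particular, $\tmix(\varepsilon)\le C_1n$ for all large $n$.

\subsection{Proof of the lower bound}

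This part is standard (compare \cite[Proposition 3.12]{HTbook}), and we include it to keep the proof self-contained.
Start from all ones on $\Lambda_n$, and put $m_x(t)=\bbP(\eta_x(t)=0)$ and $r=\max_{u\in\cN}\|u\|_\infty$.
The spin at $x\in\Lambda_n$ flips at rate at most $c_x(\eta)\le\sum_{u\in\cN}(1-\eta_{x+u})$, so
\[
 m_x(t)\le\sum_{u\in\cN}\int_0^t m_{x+u}(s)\,ds .
\]
By induction on $j\ge0$, it follows that $m_x(t)\le(Nt)^j/j!$ whenever the $\ell^\infty$ distance from $x$ to $\bbZ^d\setminus\Lambda_n$ exceeds $jr$.

Let $B_n$ be the set of sites for which this distance exceeds $n/4$, and take $j=\lfloor n/(4r)\rfloor$, with $n\ge4r$.
For $x\in B_n$ and $t\le j/(e^2N)$, the bound $j!\ge(j/e)^j$ gives $m_x(t)\le e^{-j}$.
Testing with the event that all spins in $B_n$ equal $1$, we find for all such $t$ that
\[
 d_n(t)\ge1-n^de^{-j}-p^{|B_n|}.
\]
The right side tends to $1$ as $n\to\infty$.
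Since $4e^2<30$, we conclude that $\tmix(\varepsilon)\ge j/(e^2N)\ge n/(30rN)$ for all large $n$.
Theorem \ref{th:main} follows with $C=\max\{C_1,30rN\}$.\qed

\end{document}
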